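\documentclass{scrartcl}
\KOMAoptions{paper=letter}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ml}{\mathit{ML}}
\newcommand{\prof}[1]{\mathcal{R}_{#1}}
\newcommand{\tr}{\mathsf{T}}

\title{A Short Proof of the Characterization of Maximal Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\citet{BB26}, building on \citet{BBS16}, proved that the only population-consistent and composition-consistent probabilistic social choice function for finite electorates is the one that returns all maximal lotteries.
Their argument passes to fractional profiles, reduces real probabilities to rational ones, and then relies on a long sequence of lemmas from the earlier paper.
This note gives a short, self-contained proof under the same assumptions.
It works with finite electorates throughout and excludes all non-maximal lotteries, rational or not, by a single symmetry argument.
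\end{abstract}

\section{Introduction}

\citet{BBS16} discovered that two consistency conditions, one for merging electorates and one for cloning alternatives, single out maximal lotteries among all probabilistic social choice functions.
\citet[Theorem~2]{BB26} extended this result from fractional profiles and rational probabilities to finite electorates and real probabilities, and they weakened the continuity assumption.
The hard part is to show that every chosen lottery is maximal.
To this end, they translate the problem to fractional profiles and turn an arbitrary counterexample into a rational one by repeated cloning, symmetrization, and an extremal choice.
They then invoke Lemmas~6--13 of \citet{BBS16}.
That every maximal lottery is chosen is shown by perturbing the majority margins with a weighted cycle and studying a determinant.

This note proves the same theorem directly.
The main new step gives alternatives twins in such a way that the chosen lottery is unaffected by exchanging an alternative with its twin.
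This symmetry shows at once that a counterexample spreads to a full-dimensional set of tied profiles, whatever its probabilities are.
For the converse inclusion, a parity argument takes the place of the determinant.
Apart from elementary linear algebra and convexity, the only result we use without proof is the minimax theorem.

\section{Preliminaries}

We work in the model of \citet{BB26}.
An \emph{agenda} is a finite non-empty subset $A$ of an infinite universe $U$ of alternatives, and $\mathcal L(A)$ is the set of rankings (linear orders) of $A$.
We write rankings as words, best alternative first, and $\bar\alpha$ denotes the word $\alpha$ read backwards.
A \emph{profile} $R\in\prof{A}=\mathbb N_0^{\mathcal L(A)}\setminus\{0\}$ records how many voters have each ranking.
A ranking is identified with the corresponding one-voter profile, so $2\,xy+yx$ is a profile of three voters.
The profile $R|_B$ arises from $R$ by deleting all alternatives outside $B$ from every ranking.

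The \emph{majority margin} $M_R(x,y)$ is the number of voters who rank $x$ above $y$ minus the number who rank $y$ above $x$.
The matrix $M_R$ is skew-symmetric and linear in $R$.
We call $x$ a \emph{weak Condorcet winner} if $M_R(x,y)\ge0$ for all $y$, and a \emph{Condorcet winner} if $M_R(x,y)>0$ for all $y\neq x$.
The set of \emph{lotteries}, that is, real-valued probability distributions on $A$, is $\Delta(A)$.
An alternative is identified with the lottery that gives it probability~$1$.

A \emph{probabilistic social choice function (pSCF)} $f$ assigns a non-empty convex set $f(R)\subseteq\Delta(A)$ of \emph{chosen} lotteries to each profile $R$ on each agenda $A$.
It is subject to four conditions, in which $R,R'\in\prof{A}$ are arbitrary and $\mathbb N=\{1,2,\dots\}$.

\medskip
\noindent
\begin{tabular}{@{}lp{0.76\linewidth}@{}}
\emph{Homogeneity:} & $f(kR)=f(R)$ for every $k\in\mathbb N$.\\
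\emph{Faithfulness:} & $f(xy)\neq\{y\}$ for all distinct $x,y\in U$.\\
\emph{Continuity:} & If $f(kR+R')=\{p\}$ for every $k\in\mathbb N$, then $p\in f(R)$.\\
\emph{Resolvability:} & If $|f(R)|>1$, then $|f(R+{\succ})|=1$ for some ${\succ}\in\mathcal L(A)$.
\end{tabular}
\medskip

The first consistency axiom goes back to \citet{Smi73} and \citet{You74}.
It asks that, for all profiles $R,R'$ on a common agenda,
\[
f(R)\cap f(R')\subseteq f(R+R').\tag{population-consistency}
\]

The second one originates with \citet{LLL96}.
A non-empty set $B\subseteq A$ is a \emph{component} of $R\in\prof{A}$ if every voter ranks its members consecutively.
Let $b\in B$ and $A'=(A\setminus B)\cup\{b\}$.
We say that $R|_{A'}$ results from \emph{contracting} $B$ to $b$.
For $p\in\Delta(A')$ and $q\in\Delta(B)$, the lottery $p\times_b q$ gives probability $p_x$ to $x\in A\setminus B$ and probability $p_bq_x$ to $x\in B$.
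The axiom asks that, for all such $R$, $B$, and $b$,
\[
f(R)=\{p\times_b q\colon p\in f(R|_{A'}),\ q\in f(R|_B)\}.\tag{composition-consistency}
\]

\section{Results}

The \emph{maximal lotteries} \citep{Kre65,Fis84} of a profile $R\in\prof{A}$ are the elements of
\[
\ml(R)=\{p\in\Delta(A)\colon p^\tr M_R\ge\mathbf 0\}.
\]
By the minimax theorem \citep{vN28}, every real skew-symmetric matrix $M$ admits a probability vector $p$ with $p^\tr M\ge\mathbf 0$.
Thus $\ml(R)$ is a non-empty polytope, and its vertices are rational because $M_R$ has integer entries.

\begin{theorem}[\citealp{BB26}, Theorem~2]\label{thm:main}
A pSCF is population-consistent and composition-consistent if and only if it equals $\ml$. Moreover, $\ml$ is a pSCF.
\end{theorem}

The complete proof is in the appendix.
The inclusion $f\subseteq\ml$ rests on two facts.
First, the profiles at which two given lotteries are both chosen lie in a hyperplane (Lemma~\ref{lem:ties}).
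Second, if profiles at which every lottery is chosen are disregarded, then each profile is a combination of two-voter profiles that affect the margin of just one pair of alternatives (Lemma~\ref{lem:pairs}).

Now suppose that $f$ chooses a non-maximal lottery.
A product construction yields a profile with a Condorcet winner $c$ and a chosen lottery $p$ with $p_c=0$ (Lemma~\ref{lem:winner}).
We give every other alternative $x$ a twin $x'$, which is a clone of $c$, and split the probability $p_x$ evenly between $x$ and $x'$.
The resulting lottery can be made to tie with $c$, and the tie survives when the margin of a clone of $c$ over any other alternative is lowered.
Since neither lottery distinguishes $x$ from $x'$, this freedom extends to all margins, which contradicts the first fact (Lemma~\ref{lem:subset}).

For the inclusion $\ml\subseteq f$, we use clones and one extra alternative to make a given rational maximal lottery uniform on a set of odd size.
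It is then maximal for a sequence of profiles with an odd number of voters.
Such profiles have no other maximal lottery, so continuity applies (Lemma~\ref{lem:superset}).

The proof also covers the original theorem of \citet{BBS16}.
That theorem concerns rational lotteries and functions $F$ on fractional profiles that are unanimous, upper hemi-continuous, and single-valued on a dense set.
Define $f(R)$ as the value of $F$ at the normalization of $R$.
Then $f$ is homogeneous, faithful, and continuous.
We use resolvability only to prove Lemma~\ref{lem:ties}, and this lemma follows from density as well: a spanning set of tied profiles would give, by population-consistency, a full-dimensional simplex of tied fractional profiles.
Finally, all our constructions turn rational lotteries into rational lotteries.

\section{Related Arguments}

The plan of proving $f\subseteq\ml$ first, by confronting a chosen lottery with a Condorcet winner on a full-dimensional set of profiles, is that of \citet{BBS16}.
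Lemmas~\ref{lem:ml} and~\ref{lem:neutral} and the squaring argument in Lemma~\ref{lem:two} are also theirs, and Lemma~\ref{lem:pairs}(iii) plays the role of their Lemma~6.
From \citet{BB26} we take the idea of reaching a Condorcet winner without assuming rational probabilities (their Claim~1).
We also follow them in combining continuity with a cycle on an odd support that makes the maximal lottery unique.
Lemma~\ref{lem:odd} is due to \citet{LLL97}.
All of these statements are proved below in the form in which we need them.

Cloning actions and averaging the resulting games is the main technique in the game-theoretic characterizations of \citet{BB19,BB24}, and our blow-ups are modeled on those in the latter paper.
The two-voter profiles in Lemma~\ref{lem:pairs} are those of \citet{McG53}.
Using consistency and canceling voters to reduce a profile to its margins goes back to \citet{You74}; see \citet{DHP25} for a recent treatment based on reversed rankings and swaps of adjacent alternatives.
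The random tuple in Lemma~\ref{lem:winner} is a systematic sample in the sense of \citet{Mad49}.

What we believe to be new is the twin argument in Lemma~\ref{lem:subset}, together with the product construction in Lemma~\ref{lem:winner} and the reduction to odd electorates in Lemma~\ref{lem:superset}.

\appendix

\section*{APPENDIX}

\section{Preliminaries}

We begin by checking that $\ml$ satisfies the axioms.
If $p,q\in\ml(R)$, then $0\le p^\tr M_Rq=-q^\tr M_Rp\le0$.
Hence,
\begin{equation}\label{eq:slack}
(p^\tr M_R)_y=0\qquad\text{whenever $p,q\in\ml(R)$ and $q_y>0$.}
\end{equation}

\begin{lemma}\label{lem:odd}
If $R$ has an odd number of voters, then $|\ml(R)|=1$.
\end{lemma}

\begin{proof}
Suppose that $p\neq q$ are both maximal, and let $S$ be the union of their supports.
By \eqref{eq:slack}, $v=p-q$ is a non-zero solution of the system
\[
\sum_{x\in S}v_x=0,\qquad\sum_{x\in S}v_xM_R(x,y)=0\quad\text{for all }y\in S.
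\]
The coefficients are integers, so there is also an integer solution $v$ with an odd entry $v_y$.
All off-diagonal entries of $M_R$ are odd.
Modulo~$2$, the equation for $y$ therefore reads $0=\sum_{x\in S\setminus\{y\}}v_x=-v_y$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ml}
$\ml$ is a population-consistent and composition-consistent pSCF.
\end{lemma}

\begin{proof}
Homogeneity, faithfulness, and population-consistency are immediate, and resolvability follows from Lemma~\ref{lem:odd}.
For continuity, divide $p^\tr(kM_R+M_{R'})\ge\mathbf 0$ by $k$ and let $k\to\infty$.

For composition-consistency, let $M'$ and $M''$ be the margin matrices of $R|_{A'}$ and $R|_B$.
Every $r\in\Delta(A)$ can be written as $p\times_bq$, and
\[
(r^\tr M_R)_y=
\begin{cases}
(p^\tr M')_y&\text{if }y\in A\setminus B,\\
(p^\tr M')_b+p_b\,(q^\tr M'')_y&\text{if }y\in B.
\end{cases}
\]
So $r$ is maximal if $p$ and $q$ are.
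Conversely, let $r$ be maximal.
Averaging the second line with weights $q_y$ gives $(p^\tr M')_b\ge0$, because $q^\tr M''q=0$.
Thus $p$ is maximal.
If $p_b>0$, then $(p^\tr M')_b=0$ by \eqref{eq:slack}, and so $q$ is maximal.
If $p_b=0$, then $q$ can be replaced by a maximal lottery without changing $r$.
\end{proof}

\emph{From now on, $f$ is a population-consistent and composition-consistent pSCF.}

\begin{lemma}[Neutrality]\label{lem:neutral}
If $\sigma$ is a bijection from $A$ to an agenda, then $f(\sigma(R))=\sigma(f(R))$ for all $R\in\prof{A}$.
\end{lemma}

\begin{proof}
As $U$ is infinite, $\sigma$ is a composition of maps that rename a single alternative $a$ to an unused alternative $b$.
So let $\sigma$ be such a map.
Insert $b$ directly below $a$ in every ranking of $R$ to obtain a profile $R^+$ with component $\{a,b\}$.
Contracting this component to $a$ gives $R$, and contracting it to $b$ gives $\sigma(R)$.
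By composition-consistency, $f(R)$ and $f(\sigma(R))$ both arise from $f(R^+)$ by pooling the probabilities of $a$ and $b$, on $a$ and on $b$, respectively.
\end{proof}

\begin{lemma}\label{lem:ties}
For distinct $p,q\in\Delta(A)$, the set $T(p,q)=\{R\in\prof{A}\colon p,q\in f(R)\}$ does not span $\mathbb Q^{\mathcal L(A)}$.
\end{lemma}

\begin{proof}
By population-consistency, $T=T(p,q)$ is closed under addition.
Suppose that $T$ spans, and write a ranking $\succ$ as a rational combination of members of $T$.
Clearing denominators and collecting terms by sign gives $k\,{\succ}=R'_\succ-R_\succ$ with $k\in\mathbb N$ and $R_\succ,R'_\succ\in T$ (if necessary, add a member of $T$ to both).
Then $k(R_\succ+{\succ})=(k-1)R_\succ+R'_\succ\in T$, so $R_\succ+{\succ}\in T$ by homogeneity.
Hence $R=\sum_{\succ}R_\succ$ satisfies $R\in T$ and $R+{\succ}\in T$ for every ranking $\succ$.
This contradicts resolvability.
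\end{proof}

\begin{lemma}\label{lem:two}
For distinct $x,y\in U$, we have $f(xy)=\{x\}$ and $f(xy+yx)=\Delta(\{x,y\})$.
\end{lemma}

\begin{proof}
Let $I(k,\ell)=\{p_x\colon p\in f(k\,xy+\ell\,yx)\}$, which is a non-empty interval.
By neutrality, it does not depend on the names $x$ and $y$, and $I(\ell,k)=1-I(k,\ell)$.

If $t\in I(k,\ell)$, then $t^2\in I(k,\ell)$.
Indeed, both $\{x,y\}$ and $\{y,z\}$ are components of $k\,xyz+\ell\,zyx$.
Composition-consistency for the first shows that $t^2x+t(1-t)y+(1-t)z$ is chosen, and contracting the second gives the claim.

The interval $I(1,1)$ is symmetric about $1/2$ and closed under squaring, so it contains $(0,1)$.
If $k\neq\ell$, then $I(k,\ell)$ contains no $t\in(0,1)$.
Otherwise $t$ and $t^2$ would be distinct elements of $I(k,\ell)\cap I(1,1)$, contrary to Lemma~\ref{lem:ties}.
So $I(k,\ell)$ is $\{0\}$ or $\{1\}$ whenever $k\neq\ell$, and faithfulness yields $I(1,0)=\{1\}$.

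Suppose that $I(k+1,k)=\{0\}$ for some $k\in\mathbb N$.
Then $1\in I(k,k+1)$.
Since
\[
k\cdot(k,k+1)+(2k+1)\cdot(1,0)=(k+1)\cdot(k+1,k),
\]
population-consistency and homogeneity give $1\in I(k+1,k)$, a contradiction.
Hence $I(k+1,k)=\{1\}$ for all $k\in\mathbb N$.
By continuity, $1\in I(1,1)$, and so $I(1,1)=[0,1]$.
\end{proof}

Call $N\in\prof{A}$ \emph{null} if $f(N)=\Delta(A)$.
By population-consistency, sums of null profiles are null, and $f(R)\subseteq f(R+N)$ whenever $N$ is null.
Composition-consistency has the following special case.
\begin{quote}
\emph{Contraction rule.} Let $B$ be a component of $R$ such that $R|_B$ is null, and let $b\in B$.
A lottery is chosen for $R$ if and only if pooling its probability on $B$ at $b$ gives a lottery that is chosen after contracting $B$ to $b$.
\end{quote}
In particular, every \emph{reversal pair} $\alpha+\bar\alpha$ is null.
This is trivial for one alternative and is part of Lemma~\ref{lem:two} for two.
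For longer words, contract the first two letters of $\alpha$ and use induction.

Let $R\in\prof{A}$, and let $\varphi\colon\hat A\to A$ be a surjection between agendas.
For $q\in\Delta(\hat A)$, define $\varphi(q)\in\Delta(A)$ by $\varphi(q)_a=\sum_{x\in\varphi^{-1}(a)}q_x$.
Fix a ranking $\beta_a$ of each set $\varphi^{-1}(a)$.
The \emph{blow-up} $R^\varphi\in\prof{\hat A}$ has two voters for each voter of $R$: the first substitutes $\beta_a$ for every $a$, and the second substitutes $\bar\beta_a$ for every $a$.

\begin{lemma}\label{lem:blowup}
For all $x,y\in\hat A$ and $q\in\Delta(\hat A)$,
\[
M_{R^\varphi}(x,y)=2M_R(\varphi(x),\varphi(y))
\qquad\text{and}\qquad
q\in f(R^\varphi)\iff\varphi(q)\in f(R).
\]
\end{lemma}

\begin{proof}
The formula for the margins holds by construction.
Each set $\varphi^{-1}(a)$ is a component on which $R^\varphi$ restricts to a sum of reversal pairs.
Contracting these components one at a time leaves a renamed copy of $2R$.
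Now apply the contraction rule, neutrality, and homogeneity.
\end{proof}

For distinct $x,y\in A$, an \emph{$(x,y)$-pair} is a two-voter profile on $A$ of the form $\alpha xy\beta+\bar\beta xy\bar\alpha$.
Fix one such profile $E_{xy}$ for each $(x,y)$.
In it, $x$ beats $y$ by a margin of~$2$, and all other pairs of alternatives are tied.
Contracting the component $\{x,y\}$ leaves a reversal pair, and $f(2\,xy)=\{x\}$.
So composition-consistency gives
\begin{equation}\label{eq:pair}
f(E_{xy})=\{p\in\Delta(A)\colon p_y=0\}.
\end{equation}
The differences of two null profiles form a subgroup of $\mathbb Z^{\mathcal L(A)}$, which contains every null profile $N=2N-N$.
We write $\equiv$ for congruence modulo this subgroup.

\begin{lemma}\label{lem:pairs}
Let $R\in\prof{A}$, and let $x,y\in A$ be distinct.
\begin{enumerate}
\item[(i)] Every $(x,y)$-pair $P$ satisfies $P\equiv E_{xy}\equiv-E_{yx}$.
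\item[(ii)] $2R\equiv\sum_{(a,b)\colon M_R(a,b)>0}M_R(a,b)\,E_{ab}$.
\item[(iii)] There is a null profile $N$ such that $f(2R+N)$ contains $f(R)$ and every weak Condorcet winner of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\{x,y\}$ is a component of $P+E_{yx}$.
Both restricting to it and contracting it give a sum of two reversal pairs.
So $P+E_{yx}$ is null, and $P\equiv-E_{yx}$.
This applies to $P=E_{xy}$ as well.

(ii) Because reversal pairs are null, (i) gives
\[
\alpha ab\beta-\alpha ba\beta\equiv\alpha ab\beta+\bar\beta ab\bar\alpha\equiv E_{ab}.
\]
A ranking $\succ$ can be turned into its reverse $\bar\succ$ by swaps of adjacent alternatives, with each pair swapped exactly once.
Summing over these swaps yields $2\,{\succ}\equiv{\succ}-{\bar\succ}\equiv\sum_{a\succ b}E_{ab}$.
Now sum over the voters of $R$ and use $E_{ba}\equiv-E_{ab}$.

(iii) By (ii), there are null profiles $N$ and $N'$ with
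\[
2R+N=N'+\sum_{(a,b)\colon M_R(a,b)>0}M_R(a,b)\,E_{ab}.
\]
The left-hand side shows that every lottery in $f(R)$ is chosen for this profile.
A weak Condorcet winner of $R$ never occurs as $b$ on the right-hand side.
By \eqref{eq:pair}, it is chosen for every summand, and hence for the sum.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{$f\subseteq\ml$}

\begin{lemma}\label{lem:winner}
If $f\not\subseteq\ml$, then there is a profile with a Condorcet winner for which $f$ chooses a lottery that gives this winner probability~$0$.
\end{lemma}

\begin{proof}
Let $R\in\prof{A}$ and $p\in f(R)\setminus\ml(R)$.
Then $\gamma=\sum_xp_xM_R(c,x)>0$ for some $c\in A$.
Choose $n\in\mathbb N$ with $n\gamma>\sum_x|M_R(c,x)|$.

Divide the circle $\mathbb R/\mathbb Z$ into half-open arcs, one of length $p_x$ for each $x\in A$.
Draw $t$ uniformly from the circle, and let $x_j$ be the alternative whose arc contains $t+j/n$, for $j=1,\dots,n$.
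Let $p^*$ be the distribution of the tuple $(x_1,\dots,x_n)\in A^n$.
Each $x_j$ has distribution $p$.
Moreover, each $x\in A$ occurs in the tuple either $\lfloor np_x\rfloor$ or $\lceil np_x\rceil$ times.
So every tuple in the support of $p^*$ satisfies
\begin{equation}\label{eq:sample}
\sum_{j=1}^nM_R(c,x_j)\ge n\gamma-\sum_{x\in A}|M_R(c,x)|>0.
\end{equation}

Since $U$ is infinite, we may regard $A^n$ as an agenda.
Let $\pi_j\colon A^n\to A$ be the $j$th projection, and let $R^*=R^{\pi_1}+\dots+R^{\pi_n}$.
As $\pi_j(p^*)=p$ for all $j$, Lemma~\ref{lem:blowup} and population-consistency give $p^*\in f(R^*)$.
By Lemma~\ref{lem:blowup} and \eqref{eq:sample}, $c^*=(c,\dots,c)$ has a positive margin in $R^*$ over every tuple in the support of $p^*$.
In particular, $c^*$ is not in this support.
For every $z\neq c^*$ outside the support, add enough copies of $E_{c^*z}$ to make the margin of $c^*$ over $z$ positive.
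Then $c^*$ is a Condorcet winner, and $p^*$ is still chosen by \eqref{eq:pair}.
\end{proof}

\begin{lemma}\label{lem:subset}
$f\subseteq\ml$.
\end{lemma}

\begin{proof}
Otherwise, Lemma~\ref{lem:winner} provides $R\in\prof{A}$ with a Condorcet winner $c$ and $p\in f(R)$ with $p_c=0$.
Let $X=A\setminus\{c\}$.
Take a new alternative $x'$, the \emph{twin} of $x$, for each $x\in X$, and let
\[
W=\{c\}\cup\{x'\colon x\in X\},\qquad\hat A=X\cup W.
\]
Let $Q=R^\varphi$, where $\varphi\colon\hat A\to A$ fixes every element of $X$ and maps $W$ to $c$.
View $p$ as a lottery on $\hat A$, and define
\[
p'=\sum_{x\in X}p_x\,x'\in\Delta(W),\qquad q=\tfrac12\,p+\tfrac12\,p'.
\]
Note that $q\neq c$.
Let $V\subseteq\mathbb Q^{\mathcal L(\hat A)}$ be the span of $T(q,c)$.
Every null profile belongs to $T(q,c)$, so congruent vectors lie either both in $V$ or both outside it.
We will show that $V$ contains $E_{yz}$ for all distinct $y,z\in\hat A$.
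By Lemma~\ref{lem:pairs}(ii), $V$ then contains every profile on $\hat A$, which contradicts Lemma~\ref{lem:ties}.

First, let $x\in X$ and $w\in W$, and let $P$ be either $Q$ or $Q+E_{xw}$.
Then $p\in f(P)$ by Lemma~\ref{lem:blowup} and \eqref{eq:pair}, since $p_w=0$.
In $Q$, the members of $W$ are tied with each other and beat every member of $X$ by at least~$2$.
Adding $E_{xw}$ lowers just one of the latter margins, by~$2$.
So all members of $W$ are weak Condorcet winners of $P$.
By Lemma~\ref{lem:pairs}(iii), there is a null profile $N$ such that $f(2P+N)$ contains $p$ and all members of $W$.
Being convex, this set contains both $q$ and $c$.
Hence $2P+N\in T(q,c)$, and $P\in V$.
Subtracting the two choices of $P$ gives $E_{xw}\in V$, and thus also $E_{wx}\in V$ by Lemma~\ref{lem:pairs}(i).

Second, let $y$ and $z$ be distinct and both in $X$ or both in $W$.
At least one of them is not $c$.
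Let $\sigma$ be the permutation of $\hat A$ that exchanges this alternative with its twin (or, if it is a twin $x'$, with $x$) and fixes everything else.
Then one of $\sigma(y),\sigma(z)$ is in $X$ and the other is in $W$, so $E_{\sigma(y)\sigma(z)}\in V$.
Since $\sigma$ fixes $q$ and $c$, neutrality implies that it maps $T(q,c)$ to itself, and hence $V$ to itself.
So $V$ contains $\sigma(E_{\sigma(y)\sigma(z)})$, which is a $(y,z)$-pair.
By Lemma~\ref{lem:pairs}(i), $E_{yz}\in V$.
\end{proof}

\subsection{$\ml\subseteq f$}

\begin{lemma}\label{lem:superset}
$\ml\subseteq f$.
\end{lemma}

\begin{proof}
Let $R\in\prof{A}$.
As $f(R)$ is convex and $\ml(R)$ has rational vertices, it suffices to show that every rational $p\in\ml(R)$ is chosen.
Take an even $n\in\mathbb N$ such that all $np_x$ are integers, and a new alternative $d$.
Form $R^+$ by replacing each voter $\alpha$ of $R$ with the two voters $d\alpha$ and $\alpha d$.
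In $R^+$, the alternative $d$ is tied with all others, and $A$ is a component with $R^+|_A=2R$.
Hence
\[
p^+=\frac{n}{n+1}\,p+\frac1{n+1}\,d\in\ml(R^+).
\]
All probabilities in $p^+$ are multiples of $1/(n+1)$.
So there are a surjection $\varphi\colon\hat A\to A\cup\{d\}$ and a set $S\subseteq\hat A$ of size $n+1$ such that the uniform lottery $u$ on $S$ satisfies $\varphi(u)=p^+$.
(Give each $x$ exactly $(n+1)p^+_x$ preimages in $S$ and one outside $S$.)
The profile $Q=(R^+)^\varphi$ has an even number of voters, and $u\in\ml(Q)$ by the margin formula in Lemma~\ref{lem:blowup}.

Let $C$ consist of the $n+1$ cyclic shifts of some ranking of $S$, each followed by a fixed ranking of $\hat A\setminus S$.
Every $y\in S$ takes each of the first $n+1$ positions exactly once, so $\sum_{x\in S}M_C(x,y)=0$.
For $y\notin S$, this sum is positive.
Thus $u\in\ml(C)$.

For every $k\in\mathbb N$, the profile $kQ+C$ has an odd number of voters and has $u$ as a maximal lottery.
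Lemmas~\ref{lem:odd} and~\ref{lem:subset} give $\emptyset\neq f(kQ+C)\subseteq\ml(kQ+C)=\{u\}$.
By continuity, $u\in f(Q)$, and so $p^+\in f(R^+)$ by Lemma~\ref{lem:blowup}.
The lottery $p^+$ gives the component $A$ positive probability, and its conditional distribution on $A$ is $p$.
Composition-consistency therefore implies $p\in f(R^+|_A)=f(2R)=f(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ml}, $\ml$ is a pSCF that satisfies both consistency axioms.
By Lemmas~\ref{lem:subset} and~\ref{lem:superset}, every such pSCF equals $\ml$.
\end{proof}

\end{document}
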